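\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\EA}{\mathrm{I}\Delta_0+\mathrm{exp}}
\newcommand{\str}[1]{\langle #1\rangle}

\usepackage{hyperref}

\title[Arrow's theorem and reverse mathematics without ultrafilters]%
    {Arrow's theorem and reverse mathematics \\ without ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of Eastaugh's theorem that, over $\RCA_0$, the
    countable form of Fishburn's possibility theorem is equivalent to
    arithmetical comprehension. The proof uses no ultrafilters, no almost
    decisive coalitions, and no coding of boolean terms. Its combinatorial part
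    is a single lemma, proved by writing down a single profile. The same lemma
    yields the theorems of Arrow and Kirman--Sondermann in $\RCA_0$, and the
    first-order form of Arrow's theorem in $\EA$, as Eastaugh conjectured.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Arrow~\cite{Arrow1963} proved that when finitely many voters rank three or more
alternatives, every way of merging their rankings which satisfies unanimity and
independence has a dictator. Fishburn~\cite{Fishburn1970} showed that this fails
for infinite electorates. Kirman and Sondermann~\cite{KS1972} accounted for both
facts by proving that the decisive coalitions form an ultrafilter, with
dictatorships corresponding to the principal ones. The computational cost of
avoiding a dictator was later studied by Mihara~\cite{Mihara1997, Mihara1999}.

Eastaugh~\cite{Eastaugh} brought these results into reverse mathematics by
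defining countable societies in second-order arithmetic. His main theorem
\cite[theorem~5.4]{Eastaugh} is the following. The definitions, which we adopt
unchanged, are recalled in \S\ref{sec:societies} and \S\ref{sec:fpt}.

\begin{thm}[Eastaugh]
    \label{thm:intro_fpt}
    Over $\RCA_0$, arithmetical comprehension is equivalent to Fishburn's
    possibility theorem for countable societies, $\FPT$, and to each of its
    variants $\FPT^k$ $(k \geq 1)$, $\FPT^{<\N}$, and $\FPT^+$.
\end{thm}

The only earlier proof known to us is Eastaugh's. It translates social welfare
functions into ultrafilters and back, and then appeals to the equivalence of
$\ACA_0$ with the existence of non-principal ultrafilters on countable algebras.
The first translation goes through almost decisive coalitions, and uses separate
three-alternative profiles for five tasks: contagion, upwards closure,
intersections, maximality, and the passage to full decisiveness. The reversal
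also requires a society to be built over an arbitrary atomic algebra, which is
done by recursion on coded boolean terms.

Our proof consists of three direct steps.
\begin{enumerate}
    \item If society can overrule one group on $(x,y)$ and another on $(y,z)$,
        then it can overrule their union on $(x,z)$. It follows that a
        non-dictatorial rule can overrule every finite group, and must obey
        every cofinite one (lemmas~\ref{lem:union}--\ref{lem:finite}).
    \item To obtain a non-dictatorial rule in $\ACA_0$, decide the profiles one
        at a time, always remaining in agreement with infinitely many voters
        (lemma~\ref{lem:forward}).
    \item For the reversal, take the coalitions and profiles to be the periodic
        ones, for which the closure conditions on a society are automatic, and
        put the information to be coded into the set of voters
        (lemma~\ref{lem:reversal}).
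\end{enumerate}
The first step also gives the other principal results of \cite{Eastaugh},
together with conjecture~4.6 of that paper. These are proved in
\S\ref{sec:arrow}, and are not needed for theorem~\ref{thm:intro_fpt}.

\begin{thm}
    \label{thm:intro_arrow}
    $\RCA_0$ proves Arrow's theorem and the Kirman--Sondermann theorem for
    countable societies. $\EA$ proves the first-order form of Arrow's theorem.
\end{thm}

Each step has antecedents. Read contrapositively, the first is a form of the
group contraction argument of Arrow~\cite{Arrow1963} and
Sen~\cite{Sen1970, Sen2014}; see also Blau~\cite{Blau1972}. That argument is
normally preceded by a separate contagion, or field expansion, lemma. We state
it for individual pairs of alternatives and allow either group to be empty, and
contagion then becomes a special case. Holliday and Pacuit~\cite{HP2020} make
related use of a transitivity law for decisive coalitions. There are other short
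proofs of Arrow's theorem for finite electorates, by pivotal voters
\cite{Barbera1980, Geanakoplos2005, Yu2012} and, for strict preferences, by
dictatorial profiles \cite{Bonifacio2026}. The advantage of the union lemma here
is that one construction deals with ties, with contagion, and with electorates
of any size.

The second step applies to profiles the tree argument which Eastaugh, following
Kreuzer~\cite{Kreuzer2012}, applies to coalitions. It realises the invisible
dictator of \cite{KS1972} as a limit of actual voters. The third step retains
Kirby's device \cite{Kirby1984}, also used in \cite[\S\S 2 and 5]{Eastaugh}, of
coding a range by sets which are either empty or cofinite. What is different is
the society in which those sets are placed.


\section{Preliminaries}
\label{sec:prelims}

\subsection{Subsystems of second-order arithmetic}

The system $\RCA_0$ consists of basic arithmetic, $\Sigma^0_1$ induction, and
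$\Delta^0_1$ comprehension. Adding comprehension for all arithmetical formulas
gives $\ACA_0$. We rely on three standard facts.
\begin{enumerate}
    \item In $\RCA_0$, functions may be defined by primitive recursion and
        minimisation \cite[\S II.3]{Simpson2009}.
    \item Over $\RCA_0$, $\ACA_0$ is equivalent to the statement that the range
        of every injection $h : \N \to \N$ exists
        \cite[lemma~III.1.3]{Simpson2009}.
    \item $\ACA_0$ proves the pigeonhole principle: if an infinite set is
        divided into finitely many classes, then one of them is infinite.
        (A finite union of bounded sets is bounded, by arithmetical induction
        on the number of sets.)
\end{enumerate}

\subsection{Orderings}

A \emph{weak order} on a finite set $X$ is a transitive relation $\lesssim_R$
such that $x \lesssim_R y$ or $y \lesssim_R x$ for all $x,y \in X$. Its strict
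part is $<_R$ and its indifference relation is $\sim_R$. As in \cite{Eastaugh},
smaller means better, so $x <_R y$ says that $x$ is strictly preferred to $y$.
The finite set of codes of weak orders on $X$ is denoted by $W$.

Given a sequence of functions $f_i : V \to W$, we abbreviate $<_{f_i(v)}$ to
$<_{i(v)}$, and likewise for $\lesssim$ and $\sim$. For $C \subseteq V$, the
expression $x <_{i[C]} y$ says that $x <_{i(v)} y$ for every $v \in C$, and
$C^c$ is $V \setminus C$. We say that $f_i$ and $f_j$ \emph{agree on} $\{x,y\}$
if $f_i(v)$ and $f_j(v)$ have the same restriction to $\{x,y\}$ for every
$v \in V$.


\section{Countable societies}
\label{sec:societies}

The two definitions in this section come from \cite[\S\S 2--3]{Eastaugh}.

\begin{dfn}[countable societies]
    \label{dfn:society}
    A \emph{countable society} $\mathcal{S} = \str{V,X,\mathcal{A},\mathcal{F}}$
    has a nonempty set $V \subseteq \N$ of \emph{voters}, a finite set
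    $X \subseteq \N$ of at least three \emph{alternatives}, a sequence
    $\mathcal{A} = \str{A_n : n \in \N}$ of subsets of $V$ called
    \emph{coalitions}, and a sequence $\mathcal{F} = \str{f_i : i \in \N}$ of
    functions $V \to W$ called \emph{profiles}. These are subject to three
    conditions.
    \begin{enumerate}
        \item (Atomic algebra.) $V$ and its singleton subsets are coalitions,
            and the coalitions are closed under union, intersection, and
            complement in $V$.
        \item (Uniform measurability.) There is a function $\mu$ such that
            \begin{equation*}
                A_{\mu(i,x,y)} = \{ v \in V : x \lesssim_{i(v)} y \}
            \end{equation*}
            for all $i \in \N$ and $x,y \in X$.
        \item (Quasi-partition embedding.) There is a function $e$ such that,
            whenever $p$ lists $W$ without repetition, $s$ is a sequence of
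            numbers with $1 \leq |s| \leq |W|$, and $v \in V$,
            \begin{equation*}
                f_{e(p,s)}(v) = \begin{cases}
                    p(l) & \text{if $l$ is the only number below $|s|-1$
                                 with $v \in A_{s(l)}$}, \\
                    p(|s|-1) & \text{if there is no unique such number}.
                \end{cases}
            \end{equation*}
    \end{enumerate}
    The society is called \emph{finite} or \emph{infinite} according as $V$ is.
\end{dfn}

From condition~3 we need only the following consequence, for $r = 2$ and
$r = 9$.
\begin{itemize}
    \item[$(\ast)$] If the coalitions $C_0,\dotsc,C_{r-1}$, some of which may be
        empty, partition $V$, and if $R_0,\dotsc,R_{r-1} \in W$ are distinct,
        then there is a profile with value $R_l$ on $C_l$ for each $l < r$.
\end{itemize}
The profile is $f_{e(p,s)}$, where $p$ begins with $R_0,\dotsc,R_{r-1}$ and $s$
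lists indices for $C_0,\dotsc,C_{r-1}$. In particular, given distinct
$x,y \in X$, fix $p$ with $x <_{p(0)} y$ and $y <_{p(1)} x$, and put
$g(n) = e(p,\str{n,n})$. Then
\begin{equation*}
    x <_{g(n)[A_n]} y
    \qquad\text{and}\qquad
    y <_{g(n)[A_n^c]} x.
\end{equation*}
We call $f_{g(n)}$ the \emph{$(x,y)$-contest} for $A_n$.

\begin{dfn}[social welfare functions]
    A \emph{social welfare function} for $\mathcal{S}$ is a function
    $\sigma : \N \to W$ with the following properties, for all $i,j \in \N$ and
    $x,y \in X$.
    \begin{enumerate}
        \item (Unanimity.) $x <_{i[V]} y$ implies $x <_{\sigma(i)} y$.
        \item (Independence.) If $f_i$ and $f_j$ agree on $\{x,y\}$, then
            $\sigma(i)$ and $\sigma(j)$ have the same restriction to $\{x,y\}$.
    \end{enumerate}
    It is \emph{non-dictatorial} if for each voter $v$ there are $i,x,y$ with
    $x <_{i(v)} y$ and $y \lesssim_{\sigma(i)} x$, and \emph{dictatorial}
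    otherwise.
\end{dfn}


\section{Arrow's theorem via overruled sets}
\label{sec:arrow}

Throughout this section $\sigma$ is a social welfare function for a countable
society $\mathcal{S}$. The label on each result names the system in which it is
proved.

\begin{dfn}[overruled sets]
    Let $x,y \in X$ be distinct. A set $C \subseteq V$, not necessarily a
    coalition, is \emph{overruled on $(x,y)$} if there is an $i$ such that
    \begin{equation*}
        x <_{i[C]} y \qquad\text{and}\qquad y \lesssim_{\sigma(i)} x.
    \end{equation*}
    It is \emph{overruled} if it is overruled on some pair, and \emph{decisive}
    otherwise.
\end{dfn}

Subsets of overruled sets are overruled. By unanimity, $V$ is decisive.
Unanimity also shows that $\emptyset$ is overruled on every pair $(x,y)$, since
all voters strictly prefer $y$ to $x$ in the $(x,y)$-contest for $\emptyset$.
Decisive sets are therefore nonempty, and so the word has its usual meaning: $C$
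is decisive just when $x <_{i[C]} y$ implies $x <_{\sigma(i)} y$ for all
$i,x,y$. Non-dictatoriality says exactly that every singleton is overruled.

\begin{lem}[$\RCA_0$]
    \label{lem:union}
    Let $x,y,z \in X$ be distinct. If $P$ is overruled on $(x,y)$ and $Q$ is
    overruled on $(y,z)$, then $P \cup Q$ is overruled on $(x,z)$.
\end{lem}

\begin{proof}
    Let $i$ and $j$ be witnesses for $P$ and $Q$ respectively. Give each voter
    $v$ the weak order obtained by placing the alternatives on the number line,
    with $y$ at $0$,
    \begin{equation*}
        x \text{ at } \begin{cases}
            -2           & \text{if } x <_{i(v)} y, \\
            \phantom{-}0 & \text{if } x \sim_{i(v)} y, \\
            \phantom{-}1 & \text{if } y <_{i(v)} x,
        \end{cases}
        \qquad
        z \text{ at } \begin{cases}
            \phantom{-}2 & \text{if } y <_{j(v)} z, \\
            \phantom{-}0 & \text{if } y \sim_{j(v)} z, \\
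            -1           & \text{if } z <_{j(v)} y,
        \end{cases}
    \end{equation*}
    and any other alternatives at $3$. The nine cases give distinct weak orders,
    and by measurability they partition $V$ into coalitions. So by $(\ast)$ this
    assignment is a profile $f_k$.

    Since $f_k$ agrees with $f_i$ on $\{x,y\}$ and with $f_j$ on $\{y,z\}$,
    independence gives $z \lesssim_{\sigma(k)} y \lesssim_{\sigma(k)} x$. But
    members of $P$ put $x$ at $-2$, ahead of everything else, and members of $Q$
    put $z$ at $2$, behind $x$. Hence $x <_{k[P \cup Q]} z$.
\end{proof}

\begin{lem}[$\RCA_0$]
    \label{lem:ideal}
    An overruled set is overruled on every pair. The union of two overruled sets
    is overruled, and the complement of an overruled set is decisive.
\end{lem}

\begin{proof}
    Taking $P$ or $Q$ to be empty in lemma~\ref{lem:union} shows that a set
    overruled on a pair remains so when either entry is replaced by a third
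    alternative. Any pair $(x,y)$ leads to any pair $(x',y')$ in at most three
    such moves: choose $z \notin \{x,x'\}$ and pass through $(x,z)$ and
    $(x',z)$. This proves the first claim. The second now follows from
    lemma~\ref{lem:union}, and the third follows because $V$ is not overruled.
\end{proof}

\begin{lem}[$\RCA_0$]
    \label{lem:finite}
    If $\sigma$ is non-dictatorial, then for every $n$ the set
    $V_n = \{ v \in V : v < n \}$ is overruled and its complement is decisive.
\end{lem}

\begin{proof}
    Fix distinct $x,y \in X$. By lemma~\ref{lem:ideal}, $V_n$ is overruled if
    and only if
    \begin{equation*}
        \exists i \, \bigl( y \lesssim_{\sigma(i)} x \wedge
            (\forall v < n)(v \in V \rightarrow x <_{i(v)} y) \bigr).
    \end{equation*}
    This formula is $\Sigma^0_1$, so we may use induction on $n$. The set $V_0$
    is empty, and $V_{n+1}$ is either $V_n$ or the union of $V_n$ with an
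    overruled singleton. Lemma~\ref{lem:ideal} supplies both the induction step
    and the claim about complements.
\end{proof}

These lemmas are all that \S\ref{sec:fpt} will use. The rest of this section
deduces theorem~\ref{thm:intro_arrow} from them.

\begin{thm}[Arrow's theorem, $\RCA_0$]
    \label{thm:arrow}
    If $\mathcal{S}$ is finite then $\sigma$ is dictatorial.
\end{thm}

\begin{proof}
    We have $V = V_n$ for some $n$, and $V$ is not overruled. Apply
    lemma~\ref{lem:finite}.
\end{proof}

An \emph{ultrafilter} on $\mathcal{A}$ is the set of all indices of a family of
coalitions which contains $V$, omits $\emptyset$, is closed upwards and under
intersection, and contains each coalition or its complement. It is
\emph{principal} if the family contains a singleton.

\begin{thm}[Kirman--Sondermann theorem, $\RCA_0$]
    The set $\mathcal{U}_\sigma = \{ n : A_n \text{ is decisive} \}$ exists and
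    is an ultrafilter on $\mathcal{A}$. It is principal exactly when $\sigma$ is
    dictatorial.
\end{thm}

\begin{proof}
    Fix distinct $x,y$, and let $f_{g(n)}$ be the $(x,y)$-contest for $A_n$. By
    lemma~\ref{lem:ideal}, $A_n$ or $A_n^c$ is decisive. The former implies
    $x <_{\sigma(g(n))} y$ and the latter implies $y <_{\sigma(g(n))} x$. So
    exactly one of them is decisive, and
    $\mathcal{U}_\sigma = \{ n : x <_{\sigma(g(n))} y \}$ exists by $\Delta^0_1$
    comprehension. If coalitions $A$ and $B$ are decisive, then $A^c$ and $B^c$
    are overruled, and so $A \cap B = (A^c \cup B^c)^c$ is decisive by
    lemma~\ref{lem:ideal}. The remaining ultrafilter conditions were noted before
    lemma~\ref{lem:union}. Finally, $\sigma$ is dictatorial just when some
    singleton is decisive, and all singletons are coalitions.
\end{proof}

The first-order form of Arrow's theorem is described in \cite[\S 4]{Eastaugh} as
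the result of replacing finite sets by their codes. We spell it out as follows,
with $\sigma$ now applied to codes of functions instead of indices.

\begin{thm}[$\EA$]
    Let $V$ and $X$ be coded finite sets with $V \neq \emptyset$ and
    $|X| \geq 3$. Every coded function $\sigma : W^V \to W$ satisfying unanimity
    and independence is dictatorial.
\end{thm}

\begin{proof}
    $\EA$ proves induction, and comprehension for coded finite sets, for
    formulas whose quantifiers are bounded by terms involving exponentiation
    \cite[\S\S I.1 and V.3]{HP1993}. The codes of the members of $W^V$ are
    bounded by such a term, so being overruled is expressed by such a formula.
    The only profiles constructed in the proof of theorem~\ref{thm:arrow} are
    constant profiles and the profile of lemma~\ref{lem:union}. These have
    bounded definitions, so they have codes, and this replaces the appeals to
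    $(\ast)$. The only induction is that of lemma~\ref{lem:finite}, whose
    formula is now bounded. The same proof therefore goes through in $\EA$.
\end{proof}


\section{Fishburn's possibility theorem}
\label{sec:fpt}

We now prove theorem~\ref{thm:intro_fpt}. The principles it concerns are those
of \cite[definition~5.1]{Eastaugh}.

\begin{dfn}
    Let $k \geq 1$. A social welfare function $\sigma$ is
    \emph{$k$-non-dictatorial} if, for every list of at most $k$ voters, there
    are $i,x,y$ such that $x <_{i(v)} y$ for each listed $v$ but
    $y <_{\sigma(i)} x$. It is \emph{finitely non-dictatorial} if this holds for
    all $k \geq 1$. It has the \emph{cofinite coalitions property} if
    $x <_{\sigma(i)} y$ whenever $x <_{i(v)} y$ for all but finitely many
    $v \in V$.

    $\FPT$ asserts that every infinite countable society has a non-dictatorial
    social welfare function. The statements $\FPT^k$, $\FPT^{<\N}$, and $\FPT^+$
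    ask instead for one which is $k$-non-dictatorial, is finitely
    non-dictatorial, or has the cofinite coalitions property, respectively.
\end{dfn}

\begin{lem}[$\RCA_0$]
    \label{lem:variants}
    For a social welfare function $\sigma$ and any $k \geq 1$, these conditions
    are equivalent: \textup{(1)} non-dictatoriality, \textup{(2)}
    $k$-non-dictatoriality, \textup{(3)} finite non-dictatoriality, and
    \textup{(4)} the cofinite coalitions property.
\end{lem}

\begin{proof}
    Clearly 3 implies 2 and 2 implies 1. By lemma~\ref{lem:finite}, 1 implies 4.
    Applying 4 to a contest for $\{v\}$ shows that $\{v\}$ is overruled, so 4
    implies 1.

    To see that 1 implies 3, take a finite list of voters and a set $V_n$
    containing them. By lemma~\ref{lem:finite}, some $i$ witnesses that $V_n$ is
    overruled on a pair $(x,y)$. The same $i$ witnesses that the coalition
    $C = \{ v \in V : x <_{i(v)} y \} \supseteq V_n$ is overruled, so $C^c$ is
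    decisive. In the $(x,y)$-contest for $C$, then, the listed voters strictly
    prefer $x$ to $y$ while society strictly prefers $y$ to $x$.
\end{proof}

\begin{thm}
    \label{thm:main}
    $\RCA_0$ proves that, for every $k \geq 1$, each of $\FPT$, $\FPT^k$,
    $\FPT^{<\N}$, and $\FPT^+$ is equivalent to arithmetical comprehension.
\end{thm}

We treat the two directions separately.

\begin{lem}
    \label{lem:forward}
    $\ACA_0$ proves $\FPT^+$.
\end{lem}

\begin{proof}
    Let $\mathcal{S}$ be an infinite countable society. Say that a voter $v$
    \emph{matches} a finite sequence $t$ of weak orders if $f_i(v) = t(i)$ for
    all $i < |t|$. Arithmetical comprehension provides the set $T$ of sequences
    matched by infinitely many voters. It contains the empty sequence, and by
    the pigeonhole principle each of its members has a one-term extension in
    $T$. So we can define $\sigma(n)$ recursively as the least $R \in W$ with
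    $\str{\sigma(0),\dotsc,\sigma(n-1),R} \in T$.

    For any $i$ and $j$ there are now infinitely many voters $v$ such that
    \begin{equation*}
        f_i(v) = \sigma(i) \qquad\text{and}\qquad f_j(v) = \sigma(j).
    \end{equation*}
    If $f_i$ and $f_j$ agree on $\{x,y\}$, any one of these voters shows that
    $\sigma(i)$ and $\sigma(j)$ do too, which is independence. If
    $x <_{i(v)} y$ for all but finitely many voters, then it holds for one of
    these, and so $x <_{\sigma(i)} y$. This is the cofinite coalitions property,
    and it includes unanimity.
\end{proof}

\begin{lem}
    \label{lem:reversal}
    Over $\RCA_0$, $\FPT^+$ implies arithmetical comprehension.
\end{lem}

\begin{proof}
    We show that an arbitrary injection $h : \N \to \N$ has a range. Take three
    alternatives $x,y,z$, and let the voters be the numbers
    \begin{equation*}
        v_k = \sum_{l < k} 2^{h(l)} \qquad (k \in \N).
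    \end{equation*}
    These increase strictly with $k$, so the set $V$ of voters exists and is
    infinite.

    Regard a nonempty finite sequence $t$ as a \emph{table} for the periodic
    function $v \mapsto t(v \bmod |t|)$ on $\N$. Enumerate the tables with
    entries in $\{0,1\}$, and let $A_n$ be the set of voters at which the $n$th
    of these functions is $1$. Enumerate the tables with entries in $W$, and let
    $f_i$ be the restriction to $V$ of the $i$th of these functions. Any
    pointwise combination of finitely many periodic functions is periodic, and
    we can compute a table for it by evaluating it at $0,\dotsc,L-1$, where $L$
    is the product of the given periods. The boolean operations are pointwise
    combinations, and so are the right-hand sides of the two equations in
    definition~\ref{dfn:society}. Hence the coalitions form an algebra, with $V$
    given by the table $\str{1}$, and the functions $\mu$ and $e$ exist.

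    Let $B_m$ be the set of voters whose binary expansion contains $2^m$. This
    condition has period $2^{m+1}$, so there is a function $b$ with
    $B_m = A_{b(m)}$ for all $m$. Since $h$ is injective,
    \begin{equation*}
        B_{h(l)} = \{ v_k : k > l \},
        \qquad
        B_m = \emptyset \text{ if $m$ is not a value of $h$}.
    \end{equation*}
    In particular $\{v_0\} = B_{h(0)}^c$ and
    $\{v_{l+1}\} = B_{h(l)} \setminus B_{h(l+1)}$ are coalitions, and we have an
    infinite countable society.

    Let $\sigma$ be given by $\FPT^+$, and let $f_{g(n)}$ be the $(x,y)$-contest
    for $A_n$. If $m$ is a value of $h$, then $B_m$ is cofinite in $V$, so
    $x <_{\sigma(g(b(m)))} y$. If not, then $B_m$ is empty, so
    $y <_{\sigma(g(b(m)))} x$ by unanimity. The range of $h$ is therefore
    $\{ m : x <_{\sigma(g(b(m)))} y \}$, which exists by $\Delta^0_1$
    comprehension.
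\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
    Lemma~\ref{lem:variants} shows that the four forms of Fishburn's theorem are
    equivalent. Lemmas~\ref{lem:forward} and~\ref{lem:reversal} show that one of
    them is equivalent to arithmetical comprehension.
\end{proof}

If $h$ is a computable injection whose range is the halting problem, the society
of lemma~\ref{lem:reversal} is computable, and by lemma~\ref{lem:variants} every
non-dictatorial social welfare function for it computes the halting problem. So
we also recover a recursive counterexample of the kind given at the end of
\cite[\S 5]{Eastaugh}.


\section{Conclusion and further work}
\label{sec:conclusion}

The equivalence of $\FPT$ with $\ACA_0$ rests on one fact about voting, that
overruled sets are closed under union, together with one use of the pigeonhole
principle at each stage of a recursion. The full strength of $\FPT$ is already
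present in societies with three alternatives whose coalitions and profiles are
restrictions of periodic ones. Eastaugh~\cite[\S 6]{Eastaugh} proposes a similar
study of the Gibbard--Satterthwaite theorem and its infinite counterpart, and it
would be interesting to know whether a single union lemma suffices there too.


\end{document}
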